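# Exact extraction of the Mott gap from release energies in trapped atomic gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the release energy of a harmonically trapped Bose-Hubbard gas, recorded as a function of the particle number, determines the equation of state of the homogeneous system and hence its Mott gap. This holds for the full quantum model, at every coupling and in every dimension. The reconstruction is explicit and needs no density profile. Throughout each Mott lobe, its error obeys a power-law bound in the trap curvature, the noise and the range of the data. Kinks of the release energy do not give the gap: wide three-dimensional traps have none, and in two dimensions the gap is fixed by the length of a straight segment. We also find the exact limiting gap under off-diagonal confinement.

## I. Introduction

The Mott insulator of lattice bosons is characterized by a gap $E_g$, the jump of the chemical potential at integer filling [1]. In a trap, insulating and compressible shells coexist, and global observables mix their contributions. It is therefore not obvious that such observables determine $E_g$.

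Rigol *et al.* [2] associated Mott domains with features of the release energy, the sum of the kinetic and interaction energies. Carrasquilla and Becca [3] then proposed to read $E_g$ from kinks of the release energy as a function of the particle number. Their Gutzwiller estimate depends on the trap. In one example it gives $7.2t$ for a homogeneous gap of $11.8t$. They found much better agreement for off-diagonal confinement [4].

Other schemes obtain bulk properties from in situ density profiles, by Abel inversion or integration [5,6], or from the central density under trap squeezing [7]. They require spatial resolution and assume the local density approximation. The same approximation gives the familiar scaling with the characteristic density [8] and virial relations for the release energy [9]. Recent rigorous work treats the Gutzwiller theory and its validity at large coordination number [10]. To our knowledge, no method has been shown to recover the gap from release energies alone.

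Here we give such a method and prove that it converges, with no mean-field or local density assumption. Scaling and Abel inversion suggest the procedure. Two estimates justify it: an error bound for the release energy that is uniform in the particle number, and a lower bound on how fast the density leaves a Mott plateau.

Section II defines the model and the reconstruction. Section III treats the homogeneous system, the harmonic trap and off-diagonal confinement. Section IV concludes.

## II. Model and method

We consider bosons on $\mathbb Z^d$, with $t,U>0$:

$$
H=H_0+V\sum_x|x|^2n_x,\qquad 
H_0=t\sum_{\langle x,y\rangle}(b_x^\dagger-b_y^\dagger)(b_x-b_y)+\frac U2\sum_xn_x(n_x-1). \tag{1}
$$

This is the usual Bose-Hubbard model, with energies measured from the bottom of the band. Its $N$-particle ground-state energy is $E(N,V)$, and the release energy of a state is $E^{rel}=\langle H_0\rangle$. We put $\alpha=d/2$ and use the characteristic density $\rho=NV^\alpha$.

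The homogeneous system has pressure $P(\mu)=-\lim L^{-d}\min\operatorname{spec}(H_0-\mu\hat N)$, taken along cubes of side $L$. The density $n(\mu)$ is its right derivative, and the energy density $e(n)$ is its Legendre transform. At integer filling $m\ge1$ we set

$$\mu^\pm=e'(m\pm0),\qquad E_g=\mu^+-\mu^- .$$

Thus $E_g$ is also the width of the plateau $n(\mu)=m$.

**The reconstruction.** At fixed $V$, record the release energy per particle $\hat r(\rho)$ for $N=\lceil\rho V^{-\alpha}\rceil$ and $0<\rho\le\rho_{\max}$. Set $\hat r=0$ beyond $\rho_{\max}$. Each value may carry an error up to $\varepsilon$. The gas need not be in its ground state: its energy may exceed $E(N,V)$ by up to $wN$. Define

$$
\eta=\varepsilon+V^{1/6}+w^{1/2}+\rho_{\max}^{-4/[d(d+2)]},\qquad h=\eta^{\min(2,d)/(d+2)},\qquad \delta=h\ln(1/h). \tag{2}
$$

Fix a window $\mu_0>\mu^+$ and any $\rho_0>\rho(\mu_0+1)$, where $\rho(\mu)$ is given in Eq. (16). Both stay fixed as $\eta\to0$.

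The first step estimates the chemical potential, for $0<\rho\le\rho_0$:

$$
\hat\mu(\rho)=\Big(1+\frac2d\Big)\int_0^1\hat r(\rho s^{-\alpha})\,ds-\frac2d\,\hat r(\rho). \tag{3}
$$

Let $\hat\rho(\nu)$ be the length of the set $\{\rho\in(0,\rho_0]:\hat\mu(\rho)\le\nu\}$.

The second step estimates the homogeneous density. Write $I^af(\nu)=\Gamma(a)^{-1}\int_0^\infty s^{a-1}f(\nu-s)\,ds$. Choose a smooth probability density $\varphi$ supported in $(0,1)$ and an integer $k>\alpha$, and put $\psi=I^{k-\alpha}\varphi^{(k)}$. Then $I^\alpha\psi=\varphi$. Integration by parts gives $\psi(s)=O(s^{-\alpha-1})$, so $\psi$ is integrable. Define

$$
\hat n(\nu)=(\pi h)^{-\alpha}\int_0^\infty\hat\rho(\nu-hs)\,\psi(s)\,ds. \tag{4}
$$

The third step measures the plateau:

$$
\hat E_g=\text{length of }\{\nu\in[0,\mu_0]:|\hat n(\nu)-m|\le\delta\}. \tag{5}
$$

Neither $t$ nor $U$ enters Eqs. (3)–(5).

**Two inequalities.** Our proofs use the Lorentzian polynomials of Brändén and Huh [11]. Related Lee-Yang methods give gaps of quantum spin systems [12]. Lorentzian polynomials are homogeneous with nonnegative coefficients, and we need these facts from Ref. [11].

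- The class contains nonnegative linear forms. It is closed under limits, products, nonnegative linear substitutions and derivatives in nonnegative directions.
- The Hessian of a Lorentzian quadratic has at most one positive eigenvalue.
- The polynomial $\sum_k\binom Mk c_ky^{M-k}z^k$ is Lorentzian exactly when $c_k\ge0$ is log-concave without internal zeros.
- A homogeneous linear operator $A$ on polynomials of degree at most $M_j$ in $z_j$ preserves the class if $A[\prod_j(z_j+v_j)^{M_j}]$ is Lorentzian.

By the last two facts and closure under products, the map $z_x^k\mapsto c_kz_x^k$ preserves the class for every such sequence $c_k$.

**Lemma 1.** *Take the model on a finite connected graph, with positive hoppings, any on-site potential and possibly a cutoff $n_x\le K$.*

*(a) The ground-state energy is convex in $N$.*

*(b) Let $\Psi$ be a ground state of $H-\mu\hat N$ with definite $N$. Let 1, 2 label creation operators and 3, 4 annihilation operators, at any sites and imaginary times. Their time-ordered correlators obey*

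$$
\big|\sqrt{G_{1234}}-\sqrt{G_{31}G_{42}}\,\big|\le\sqrt{G_{32}G_{41}}. \tag{6}
$$

*Proof.* By the Perron-Frobenius theorem, each sector has a unique ground state, which is positive. Represent $b_x^\dagger$ by $z_x$ and $b_x$ by $\partial/\partial z_x$. The on-site factors of $e^{-\tau H}$, including the cutoff, are log-concave multipliers. A hopping factor $e^{sb_x^\dagger b_y}$ is the substitution $z_y\to z_y+sz_x$. By the product formula, $e^{-\tau H}$ preserves Lorentzian polynomials, also in the presence of auxiliary variables.

(a) Apply $e^{-\tau H}$ to $(y+\sum_xz_x)^M$ and set all $z_x=z$. The resulting $c_N$ are log-concave, and $c_N=e^{-\tau E(N)+O(1)}$ as $\tau\to\infty$.

(b) The state $\Psi$ is Lorentzian, being a normalized limit of $e^{-\tau H}(\sum z_x)^N$. Evolve it in imaginary time. At a creation operator, multiply by $y_j+z_x$ and apply the cutoff. At an annihilation operator, apply $1+y_j\partial/\partial z_x$. This is the substitution $z_x\to z_x+y_j$, followed by deletion of the higher powers of $y_j$.

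Finally evolve for a long time, apply $(\sum\partial/\partial z_x)^N$ and set $z=0$. In the limit this pairs the state with $\Psi$. Hence

$$y_1y_2+G_{1234}y_3y_4+G_{31}y_2y_3+G_{42}y_1y_4+G_{32}y_1y_3+G_{41}y_2y_4$$

is Lorentzian, and its Hessian has nonpositive determinant. With $a=G_{1234}$, $b=G_{31}G_{42}$ and $c=G_{32}G_{41}$, the determinant is $a^2+b^2+c^2-2ab-2bc-2ca$. It is nonpositive exactly when $\sqrt a,\sqrt b,\sqrt c$ satisfy the triangle inequalities. ∎

Exhausting $\mathbb Z^d$ by boxes shows that $E(N,V)$ is also convex in $N$.

## III. Results

Below, $C$ and $c$ are positive constants. They may depend on $d,t,U,\varphi$ and the fixed window, but not on $V$, $N$, $L$, the cutoff or the errors.

**Theorem.** *For every $d\ge1$, all $t,U>0$ and all sufficiently small $\eta$,*

$$
n(\nu-h)-Ch\le\hat n(\nu)\le n(\nu)+Ch\qquad(\nu\le\mu_0). \tag{7}
$$

*Moreover, $\hat E_g\to E_g$ as $\eta\to0$. Whenever $E_g>0$,*

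$$
-h\le\hat E_g-E_g\le C\delta^{1/(60d)}. \tag{8}
$$

*If the density leaves the plateau at least linearly on both sides, the upper bound improves to $C\delta$.*

### The homogeneous case

Let $P_\ell$ be the pressure of a cube of side $\ell$ with only its internal bonds. It vanishes for $\mu\le0$. For $\mu>0$, let $x$ be a most occupied site in a ground state. Since $|\langle b_x^\dagger b_y\rangle|\le\langle n_x\rangle$,

$$0\le\langle b_x^\dagger[H_0-\mu\hat N,b_x]\rangle\le\mu\langle n_x\rangle-U\langle n_x(n_x-1)\rangle .$$

All mean occupations are therefore at most $1+\mu/U$.

Deleting the bonds between cubes lowers $H_0$. Conversely, a product of cube ground states with definite particle numbers pays $t\langle n_x+n_y\rangle$ for each such bond. Thus $P$ exists and is the same for periodic boundaries. For $\mu>0$,

$$
0\le P_\ell-P\le\frac{2dt(1+\mu/U)}{\ell},\qquad \frac{\mu}{2U}\le n(\mu)\le1+\frac\mu U. \tag{9}
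$$

The lower bound on $n$ follows from convexity and the coherent-state bound $P\ge\mu^2/2U$.

Noisy data cannot distinguish a plateau from an almost flat stretch of $n(\mu)$. The next lemma excludes such a stretch next to a Mott plateau. Its proof combines Eq. (6) with a finite-size criterion in the spirit of Simon and Lieb [13] and the spectral filtering of Hastings and Koma [14].

**Lemma 2.** *Let $q=60d$. If $E_g>0$, then for all small $\gamma>0$,*

$$
n(\mu^++\gamma)>m+\gamma^q,\qquad n(\mu^--\gamma)<m-\gamma^q. \tag{10}
$$

*Proof.* We work on a torus of side $L$, with $\mu$ in a bounded interval. Ground states are taken with definite $N$, so they are positive and translation invariant. The symbol $O(K^{-\infty})$ denotes a quantity smaller than every power of $1/K$, uniformly in $L$ and $\mu$.

*Step 1: occupation cutoff.* For $A=b_0n_0^j$ we have $\langle A^\dagger[H_0-\mu\hat N,A]\rangle\ge0$. The on-site terms contribute $-\langle n_0^{2j+1}[U(n_0-1)+2dt-\mu]\rangle$. The commutators $[b_0,A]$ and $[b_0^\dagger,A]$ are of order $(n_0+1)^j$. By Hölder's inequality and translation invariance, hopping therefore contributes at most $C_j\langle(n_0+1)^{2j+1}\rangle$. So

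$$U\langle n_0^{2j+2}\rangle\le C_j\langle(n_0+1)^{2j+1}\rangle,$$

and every moment of $n_0$ is bounded uniformly in $L$.

Now measure at each site whether $n_x>K$, and empty the site if so. In expectation values, this replaces $b_x$ by its truncation and deletes the on-site energy above $K$. The cost per site is $O(K^{-\infty})$. The pressure $P^K$ of the model with cutoff $K$ thus obeys

$$
0\le P-P^K=O(K^{-\infty}). \tag{11}
$$

Steps 2–4 prove the following criterion for all large $K$:

$$
P^K(\mu+\tfrac1K)+P^K(\mu-\tfrac1K)-2P^K(\mu)\le K^{-q}\ \Longrightarrow\ P^K\text{ is affine near }\mu. \tag{12}
$$

*Step 2: little spectral weight lies at low energy.* Assume the left side of (12), and take $L$ large at fixed $K$. All operators now include the cutoff. Let $\Psi$ be a ground state with $N$ particles. Let $\mathcal H\ge0$ be $H_0-\mu\hat N$, shifted so that $\mathcal H\Psi=0$.

Put $\mathcal H_\pm=\mathcal H\mp(\hat N-N)/K$. The lowest eigenvalues of $\mathcal H_\pm$ are nonpositive. Their sum is $-L^d$ times the finite-volume second difference in (12). Hence $\mathcal H_\pm\ge-2K^{-q}L^d$.

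The local terms of $\mathcal H$ have norm at most $CK^2$, so the Lieb-Robinson velocity is at most $CK^2$ [14,15]. Let $B=\{|x|_\infty\le R\}$ with $R=K^6$. For real times $|s|\le K^3$, evolving $b_0^\dagger$ with only the terms inside $B$ makes an error $O(K^{-\infty})$ in norm. The commutator of the evolved operator with any $b_z$, $|z|_\infty\ge R$, is equally small.

For $f(\omega)=\int\tilde f(s)e^{i\omega s}ds$, define $X_f=\int\tilde f(s)e^{is\mathcal H}Xe^{-is\mathcal H}ds$. Then

$$X_f\Psi=f(\mathcal H)X\Psi,\qquad \langle\Psi|X_f=\langle\Psi|Xf(-\mathcal H).$$

Choose $f(\omega)=f_0(K\omega)$, with $f_0$ smooth, supported in $[-\frac12,\frac12]$ and equal to one on $[0,\frac14]$. Put $A=(b_0^\dagger)_f$ and $Z=\|A\Psi\|^2$. Then $\langle A^\dagger\mathcal H_+A\rangle\le-Z/2K$.

Restricting the evolution to $B$ gives an operator $A'$ supported in $B$, with $\|A'\|\le C\sqrt K$ and $\|A-A'\|=O(K^{-\infty})$. The vectors $\mathcal H_+A\Psi$ and $\mathcal H_+A'\Psi=[\mathcal H_+,A']\Psi$ have norms polynomial in $K$. Hence

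$$\langle A'^\dagger\mathcal H_+A'\rangle\le-Z/2K+O(K^{-\infty}).$$

Consider the channel with Kraus operators $\sqrt\theta A'$ and $(1-\theta A'^\dagger A')^{1/2}$. Only terms meeting $B$ are affected, so it changes $\langle\mathcal H_+\rangle$ by

$$\theta\langle A'^\dagger\mathcal H_+A'\rangle+O(\theta^2K^4R^d).$$

Apply it in $cL^d/R^d$ translates of $B$, placed so that no bond meets two of them. The changes add, and their sum is at least $-2K^{-q}L^d$. Taking $\theta=K^{-q/2}$ gives $Z\le CK^{6d+5-q/2}$.

The same argument applies to $b_0$ and $\mathcal H_-$. The spectral measures $\sigma_\pm$ of $\mathcal H$ in $b_0^\dagger\Psi$ and $b_0\Psi$ therefore satisfy

$$
\sigma_\pm\big([0,1/4K]\big)\le CK^{5-24d}. \tag{13}
$$

*Step 3: the Green function is small on the surface of a space-time box.* Let $G(x,\tau)=\langle\mathcal T\,b_x(\tau)b_0^\dagger(0)\rangle$, with imaginary-time evolution generated by $\mathcal H$. It lies in $[0,K]$. Put $T=K^2$. We claim that

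$$
G(z,\tau)\le\zeta:=CK^{5-24d}\quad\text{if }|\tau|=T,\ \text{ or if }|z|_\infty\ge R\text{ and }|\tau|\le T. \tag{14}
$$

For $|\tau|=T$, the Cauchy-Schwarz inequality gives $G\le\int e^{-T\omega}d\sigma_\pm$. Equation (13) then suffices.

In the second case take $\tau>0$; negative times are analogous. Multiply $e^{-\tau\omega}$ by smooth cutoffs to obtain a function $F$ supported in $[0,2K^q]$ and equal to $e^{-\tau\omega}$ on $[1/4K,K^q]$. Since $\|\mathcal Hb_0^\dagger\Psi\|^2\le CK^5$, the weight of $\sigma_+$ above $K^q$ is at most $CK^{5-2q}$. Together with (13), this gives

$$G(z,\tau)=\langle b_zF(\mathcal H)b_0^\dagger\rangle+O(K^{5-24d}).$$

Because $F(-\mathcal H)=0$, the first term equals $\langle[b_z,(b_0^\dagger)_F]\rangle$. The bounds $\|F^{(j)}\|_1\le C_jK^{q+2j}$ show that $\|\tilde F\|_1$ is polynomial in $K$ and that $\int_{|s|>K^3}|\tilde F|=O(K^{-\infty})$. The Lieb-Robinson bound then makes the commutator $O(K^{-\infty})$. This proves (14).

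*Step 4: a small surface implies a gap.* Fix $x$ and $|\tau|>T$, and define

$$\Gamma(O,s)=\langle\mathcal T\,b_x(\tau)O(s)b_0^\dagger(0)\rangle-G(x,\tau)\langle O\rangle .$$

Let $N_B$ count the particles in $B$. The function $\Gamma(N_B,s)$ jumps by $G(x,\tau)$ at $s=0$. Elsewhere on $[-T,T]$ its derivative is $\Gamma([\mathcal H,N_B],s)$. Thus

$$
G(x,\tau)=\Gamma(N_B,T)-\Gamma(N_B,-T)-\int_{-T}^T\Gamma([\mathcal H,N_B],s)\,ds. \tag{15}
$$

The right side is a combination of terms $\Gamma(b_z^\dagger b_{z'},s)$ of total weight at most $CR^d$. Each point $(z',s)$ is covered by (14). Equation (6), with $\langle b_z^\dagger b_{z'}\rangle\le K$, gives

$$|\Gamma(b_z^\dagger b_{z'},s)|\le2\sqrt{K\zeta\,G(x,\tau)\,G(x-z,\tau-s)}+\zeta\,G(x-z,\tau-s).$$

Let $S(\tau_0)$ be the supremum of $G$ over all sites and all $|\tau|\ge\tau_0$. For $\tau_0>T$ we obtain

$$S(\tau_0)\le CR^d\big(2\sqrt{K\zeta}+\zeta\big)S(\tau_0-T)\le CK^{3-6d}S(\tau_0-T).$$

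For large $K$, $G$ therefore decays at least as $e^{-|\tau|/T}$.

By positivity, $b_0^\dagger\Psi$ and $b_0\Psi$ overlap the ground states of the sectors $N\pm1$, whenever those sectors exist. So $\mathcal H\ge1/T$ in both sectors. By Lemma 1(a), $\Psi$ remains a ground state when $\mu$ moves by less than $1/T$. This interval is independent of $L$, which proves (12).

*Step 5: removing the cutoff.* Suppose the first inequality in (10) fails for a small $\gamma<E_g$. Then $P$ is within $\gamma^{q+1}$ of an affine function on $[\mu^+-\gamma,\mu^++\gamma]$.

Put $K_j=2^j\lceil4/\gamma\rceil$. By (11) and (12), $P^{K_0}$ is affine on this interval shortened by $1/K_0$ at each end. If $P^{K_j}$ is affine on an interval, the same two equations make $P^{K_{j+1}}$ affine on that interval shortened by $1/K_{j+1}$.

The total shortening at each end is at most $\gamma/2$. Hence $P$ is affine in a neighborhood of $\mu^+$, contradicting the definition of $\mu^+$. The lower edge is treated in the same way. ∎

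### Harmonic confinement

Define $\Omega(\mu)=\int_{\mathbb R^d}P(\mu-|y|^2)\,dy$ and

$$
\rho(\mu)=\Omega'(\mu)=\pi^\alpha I^\alpha n(\mu)=v_d\int(\mu-\nu)_+^\alpha\,dn(\nu), \tag{16}
$$

where $v_d$ is the volume of the unit ball. For $\mu>0$ this function is continuous and strictly increasing, with inverse $\mu(\rho)$. Equation (16) shows that $\rho(\mu)/\mu^\alpha$ is nondecreasing. Together with (9), this gives

$$
\rho\ge c\mu^{1+\alpha},\qquad 0\le\rho\,\mu'(\rho)\le\mu/\alpha. \tag{17}
$$

The limiting total and release energies per particle will be

$$
u(\rho)=\int_0^1\mu(s\rho)\,ds=\mu-\frac{\Omega(\mu)}\rho,\qquad r(\rho)=u-\alpha\rho u'=(1+\alpha)u-\alpha\mu. \tag{18}
$$

By (17), $\mu^{1+\alpha}$ is Lipschitz in $\rho$. Changing $N$ by at most one therefore changes $\mu$, $u$ and $r$ by at most $CV^{1/3}$, so rounding $N$ is harmless.

**Lemma 3.** *Let $\kappa=V^{1/6}+w^{1/2}$ be small. For every $N\ge1$ and every $N$-particle state with energy at most $E(N,V)+wN$,*

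$$
\big|E^{rel}/N-r(\rho)\big|\le C\kappa\,[1+\mu(\rho)]. \tag{19}
$$

*Proof.* We average over translated boxes, as is customary in proofs of the local density approximation [16]. Put $\lambda=V^{1/3}$ and $\Omega_V(\nu)=\sup_N[\nu N-E(N,V)]$. Choose an odd $\ell$ between $1/\lambda$ and $3/\lambda$, and let $Q_a$ be the cube of side $\ell$ centered at $a$.

Each site lies in $\ell^d$ cubes, and each bond in at most $\ell^d$. The mean of $|a|^2$ over the cubes containing $x$ is $|x|^2+s_\ell$, with $s_\ell\le d\ell^2$ independent of $x$. Averaging the cube Hamiltonians gives

$$\Omega_V(\nu)\le\sum_{a\in\mathbb Z^d}P_\ell(\nu+Vs_\ell-V|a|^2).$$

For the reverse bound, tile the lattice with cubes. In $Q_a$ place a ground state of definite particle number $N_a$ at chemical potential $\nu_a=\nu-Vd\ell^2-V|a|^2$. This state is reflection symmetric, so its potential energy is at most $V(|a|^2+d\ell^2)N_a$. Estimate the connecting bonds as in (9), and average over the $\ell^d$ tilings:

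$$\Omega_V(\nu)\ge\sum_{a:\,\nu_a>0}\big[P_\ell(\nu_a)-C\lambda(1+\nu)\big].$$

For $\nu\ge0$, each sum has at most $C(\nu+\lambda)^\alpha V^{-\alpha}$ nonzero terms. By (9) and $V\ell^2\le9\lambda$, each term differs from $P(\nu-V|a|^2)$ by at most $C\lambda(1+\nu)$. The latter function varies by at most $C\lambda(1+\nu)^{3/2}$ over a unit cell. Thus

$$
|V^\alpha\Omega_V(\nu)-\Omega(\nu)|\le D(\nu):=C\lambda(\nu+\lambda)^\alpha(1+\nu)^{3/2}. \tag{20}
$$

Write $\mu=\mu(\rho)$, and first suppose $\mu\ge C_1\kappa$ with $C_1$ large. Convexity in $N$ gives

$$V^\alpha E(N,V)=\sup_{\nu\ge0}\,[\nu\rho-V^\alpha\Omega_V(\nu)].$$

The function $\nu\rho-\Omega(\nu)$ has its maximum $\rho u$ at $\nu=\mu$. Since $\rho(\nu)\ge(\nu/\mu)^\alpha\rho$ for $\nu\ge\mu$, it drops by at least $c\mu\rho\ge c\mu^{2+\alpha}$ between $\mu$ and $2\mu$. This exceeds $2D(2\mu)$. By concavity, the supremum above is attained in $[0,2\mu]$, and

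$$
|E(N,V)/N-u(\rho)|\le D(2\mu)/\rho\le C\lambda(1+\mu)^{3/2}/\mu. \tag{21}
$$

Let $E^{pot}$ be the trap energy of the given state. The variational principle gives

$$E(N,(1+\theta)V)\le E(N,V)+wN+\theta E^{pot}.$$

For $|\theta|\le\frac12$, Eq. (17) shows that $\mu((1+\theta)^\alpha\rho)$ is within a factor two of $\mu$. It also bounds the second $\theta$-derivative of $u((1+\theta)^\alpha\rho)$ by $C\mu$. Using (21) and both signs of $\theta$, we find

$$|E^{pot}/N-\alpha\rho u'|\le\frac{C\lambda(1+\mu)^{3/2}/\mu+w}{|\theta|}+C\mu|\theta|.$$

Choose $|\theta|=\kappa(1+\mu)/\mu$ and subtract $E^{pot}$ from the total energy. This gives (19).

If $\mu<C_1\kappa$, then $r=O(\kappa)$. By convexity, $E(N,V)/N$ is nondecreasing in $N$. Applying (21) at the first particle number with $\mu\ge C_1\kappa$ therefore gives $0\le E^{rel}/N\le C\kappa$. ∎

*Proof of the Theorem.* Equation (18) gives $\frac d{ds}[s\,u(\rho s^{-\alpha})]=r(\rho s^{-\alpha})$. By (17), $u(\rho)\le C\rho^{1/(1+\alpha)}$, so the bracket vanishes as $s\to0$. Hence

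$$
u(\rho)=\int_0^1r(\rho s^{-\alpha})\,ds,\qquad \mu(\rho)=\Big(1+\frac1\alpha\Big)u(\rho)-\frac{r(\rho)}\alpha. \tag{22}
$$

Compare this with (3). The error (19) is integrable in $s$, because $\mu(\rho s^{-\alpha})\le Cs^{-\alpha/(1+\alpha)}$ for $\rho\le\rho_0$. The unmeasured part of the integral equals $(\rho/\rho_{\max})^{1/\alpha}u(\rho_{\max})$, which is at most $C\rho_{\max}^{-4/[d(d+2)]}$. Thus $|\hat\mu-\mu|\le C\eta$ on $(0,\rho_0]$, and

$$\rho(\nu-C\eta)\le\hat\rho(\nu)\le\rho(\nu+C\eta)\qquad(\nu\le\mu_0).$$

Since $n$ is locally bounded, $\rho=\pi^\alpha I^\alpha n$ is locally Hölder continuous with exponent $\min(1,\alpha)$. Therefore $|\hat\rho-\rho|\le C\eta^{\min(1,\alpha)}=Ch^{1+\alpha}$.

With the exact $\rho$ in place of $\hat\rho$, Eq. (4) equals $\int n(\nu-hs)\varphi(s)\,ds$. This lies between $n(\nu-h)$ and $n(\nu)$. Integrability of $\psi$ now proves (7).

For small $\eta$ we have $\delta\ge Ch$. The set in (5) then contains $[\mu^-+h,\mu^+)$. Each of its points obeys $n(\nu)\ge m-2\delta$ and $n(\nu-h)\le m+2\delta$. Consequently

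$$E_g-h\le\hat E_g\le h+\text{length}\{\nu:|n(\nu)-m|\le2\delta\}.$$

The last length tends to $E_g$ by monotonicity of $n$. If $E_g>0$, Lemma 2 bounds it by $E_g+2(2\delta)^{1/q}$. For linear edges it is at most $E_g+C\delta$. ∎

Large $\rho_{\max}$ serves only to fix one integration constant. If the total energy is known at a single point $\rho_{\max}\ge\rho_0$, the unmeasured part of (22) can be supplied directly, and $\rho_{\max}$ may stay fixed.

**Optimality in the noise.** Scaling theory predicts edges that are at least linear, away from the tip of the lobe [1]. For $d\ge2$, the noise then contributes an error $\varepsilon^{2/(d+2)}$, up to a logarithm. No method valid for all equations of state with linear edges can improve this exponent.

To see this, suppose $n(\mu^++s)=m+as$ for small $s>0$. Take a Lipschitz function $g$, compactly supported in $[0,\infty)$, such that

- $g(s)=-as$ on $[0,1]$ and $g'\ge-a/2$ beyond;
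- the moments of $g$ of order less than $\lceil\alpha\rceil$ vanish.

The moments can be cancelled by a correction spread over a long interval, whose slope is then arbitrarily small. They ensure that $I^\alpha g$ is bounded.

Adding $\gamma g((\mu-\mu^+)/\gamma)$ to $n$ lengthens the plateau by $\gamma$ and keeps a linear edge. It changes $\rho(\mu)$ by $O(\gamma^{1+\alpha})$, and only for $\mu\ge\mu^+$, where $\rho'\ge c$. So $r$ changes uniformly by $O(\gamma^{1+\alpha})$. Noise of that size hides a difference $\gamma$ in the gap.

### Kinks and the two-dimensional case

By Lemma 3, $V^\alpha E^{rel}$ converges to $\mathcal E(\rho)=\rho\,r(\rho)$ in the ground state. Equation (18) gives its slope:

$$
\mathcal E'(\rho)=\mu-\frac{\alpha\rho}{\rho'(\mu)}. \tag{23}
$$

For $d\ge3$, Eq. (16) makes $\rho'(\mu)$ continuous and positive. *The limiting curve has no kink at any coupling.* In particular, the kink estimator

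$$\big[E^{rel}_{N+M}+E^{rel}_{N-M}-2E^{rel}_N\big]/M$$

tends to zero when $V\to0$ at fixed $\rho$ and $M/N$, followed by $M/N\to0$. Single-particle shell effects in a fixed small trap are not covered by this limit.

For $d=2$ we have $\rho=\pi P(\mu)$, so $\mathcal E'=\mu-P/n$. As measures, $d\mathcal E'=-P\,d(1/n)$. The curve is therefore convex. Its kinks correspond exactly to jumps of the density, and its maximal straight segments to plateaus. Across the plateau at filling $m$, the pressure rises by $mE_g$. If the corresponding segment spans $\Delta N$ particles, the wide-trap limit gives

$$
E_g=\frac{V\,\Delta N}{\pi m}. \tag{24}
$$

This relation needs neither large $\rho_{\max}$ nor a calibration.

For $d=1$ we have $\rho'(\mu)=\int_{\nu<\mu}(\mu-\nu)^{-1/2}dn(\nu)$. Suppose $dn/d\nu\sim a/(2\sqrt{\nu-\mu^+})$ above the edge, as expected for the chain. Then $\rho'$ jumps from its left value $\rho'_-$ to $\rho'_-+\pi a/2$, and the kink has height

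$$\frac\rho2\left[\frac1{\rho'_-}-\frac1{\rho'_-+\pi a/2}\right].$$

It measures the edge coefficient $a$ and the compressibility of the whole cloud. If $dn/d\nu$ is bounded, as in mean-field theory, there is no kink.

### Off-diagonal confinement

Now remove the potential and use hopping $-t_{xy}(b_x^\dagger b_y+\text{h.c.})$ on a cube of side $L$, with $t_{xy}=tf((x+y)/2L)$. Here $f$ is continuous on $[0,1]^d$, has range $[0,1]$ and vanishes on the boundary. This includes the profile of Ref. [3]. The release energy now equals the total energy.

Let $P(\mu,s)$ and $\mu^\pm(s)$ refer to the homogeneous model with hopping $s$, without the shift to the band bottom. We claim that the jump in slope of the limiting energy per site, at filling $m$, is

$$
E_g^{\rm od}=\Big[\inf_{0\le s\le t}\mu^+(s)-\sup_{0\le s\le t}\mu^-(s)\Big]_+\le E_g(t). \tag{25}
$$

To prove this, write the hopping in the form (1) plus the slowly varying potential $-\sum_yt_{xy}$. Apply the cube bounds behind (9), letting $L\to\infty$ and then $\ell\to\infty$. The limiting pressure is $\int P(\mu,tf(y))\,dy$.

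By convexity and continuity, this average is affine on an open interval only if every $P(\cdot,s)$, $0\le s\le t$, is affine there. Call the slope $\bar n(s)$. The function $P$ is jointly convex in $(\mu,s)$. For $\mu\pm k$ in the interval, this gives

$$k\,|\bar n(s+\xi)-\bar n(s-\xi)|\le P(\mu,s+\xi)+P(\mu,s-\xi)-2P(\mu,s).$$

Sum over a grid of spacing $2\xi$ in $s$. The right side sums to $O(\xi)$, since $P$ is convex and Lipschitz in $s$. Hence $\bar n$ is constant. The confined plateau at filling $m$ is thus the intersection of the homogeneous ones, which proves (25).

A nonzero homogeneous gap is reproduced exactly when its plateau lies inside all plateaus at smaller hopping. This condition fails in the re-entrant part of the one-dimensional lobe found numerically in Ref. [17].

## IV. Conclusions

Release energies determine the Mott gap of the homogeneous Bose-Hubbard model exactly in the wide-trap limit. The reconstruction holds at every coupling and in every dimension, and it tolerates noise and a small excess energy. It replaces the trap-dependent kink estimate of Ref. [3], which vanishes in wide three-dimensional traps.

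The finite-size exponents proved here are small and are not optimized. They establish convergence, but do not give useful numerical error bars at present trap sizes. The general procedure also needs either data at large characteristic density, within the single-band model, or one calibration of the total energy. The two-dimensional relation (24) avoids this last requirement and is the simplest to test.
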